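\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{set}[thm]{Setting}
\newtheorem{bigthm}{Theorem}
\newtheorem{bigcoro}[bigthm]{Corollary}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\PSH}{\operatorname{PSH}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Continuity of Monge-Amp\`ere potentials by projection]
{Continuity of singular Monge-Amp\`ere potentials by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

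\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of Guedj, Guenancia and Zeriahi: on a
strongly pseudoconvex domain of a locally irreducible Stein space, the Dirichlet
problem for the complex Monge-Amp\`ere equation with $L^p$ density, $p>1$, has a
unique continuous solution. The key point is an explicit subsolution, obtained by
pulling back solutions on the euclidean ball under coordinate projections.

The same argument shows that K\"ahler-Einstein potentials on compact K\"ahler
spaces are continuous in every K\"ahler class, a result of Cho and Choi.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

On a compact K\"ahler space $(X,\omega)$ of dimension $n$ with klt singularities, a
singular K\"ahler-Einstein metric is given by a bounded solution of
\begin{equation}\label{eq:KE}
(\omega+dd^c\f_{\rm KE})^n=e^{-\lambda\f_{\rm KE}}\mu_X ,
\end{equation}
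where $\lambda\in\{-1,0,1\}$ and $\mu_X$ has an $L^p$ density for some $p>1$
\cite{EGZ09,BBEGZ19}. In order to decide whether $\f_{\rm KE}$ is continuous at
singular points, Guedj, Guenancia and Zeriahi \cite{GGZ23} extended Ko\l odziej's
solution of the Dirichlet problem \cite{Kol96,Kol98} to singular spaces. They did
so by rebuilding his a priori estimates in that setting. We show that this is not
necessary: the singular case can be deduced directly from the case of the unit
ball of $\C^n$.

\subsection*{Stein spaces}
Consider a reduced and locally irreducible Stein space $X$ of dimension $n\ge1$,
and a smooth positive $(1,1)$-form $\beta$ on $X$, closed or not. Let
$\Omega\Subset X$ be a strongly pseudoconvex domain. Given
$\phi\in C^0(\partial\Omega)$ and $0\le f\in L^p(\Omega,\beta^n)$ with $p>1$, we
look for a bounded plurisubharmonic (psh) function $U$ such that
\begin{equation}\label{eq:Dir}
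\left\{\begin{array}{ll}
(dd^cU)^n=f\beta^n & \text{in } \Omega,\\[2pt]
\lim_{x\to\zeta}U(x)=\phi(\zeta) & \text{for all } \zeta\in\partial\Omega.
\end{array}\right.
\end{equation}
The main theorem of \cite{GGZ23} reads as follows.

\begin{bigthm}\label{thmA}
Problem \eqref{eq:Dir} has exactly one solution, and this solution belongs to
$\PSH(\Omega)\cap C^0(\overline\Omega)$.
\end{bigthm}

The singularities need not be isolated or normal, and they may meet
$\partial\Omega$.

The proof in \cite{GGZ23} solves an auxiliary problem with bounded density and
deduces a subextension theorem. Together with an integrability estimate on a
resolution, this gives a volume-capacity inequality, and then a stability estimate
by the iteration of \cite{GKZ08}. The theorem follows from the global
approximation theorem of Forn\ae ss and Narasimhan \cite{FN80} and successive
approximations of $\phi$ and $f$. The later works \cite{CC24,Che26} quote the
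volume-capacity inequality or the stability estimate from \cite{GGZ23}. Dang
\cite{Dan26} has recently proved stability estimates without capacities, by
working with big forms on a resolution.

Our proof rests on one construction (Proposition~\ref{prop:barrier}). Suppose that
$X\subset\C^N$. Its volume form is the sum of the pull-backs of the euclidean
volume form under the coordinate projections $\pi_I:X\to\C^n$. Let $g_I(y)$ be the
$\ell^p$ norm of $f$ on the unramified points of the fiber $\pi_I^{-1}(y)$. Then
$g_I\circ\pi_I\ge f$ at these points, and $\|g_I\|_p\le\|f\|_p$ whatever the number
of sheets. If $w_I$ solves the equation with density $g_I$ on a ball of $\C^n$, then
\[
w=\sum_I w_I\circ\pi_I
\]
is continuous, satisfies $(dd^cw)^n\ge f\beta^n$, and has size
$O(\|f\|_p^{1/n})$. Applied to $f$, this lets Perron's method run directly with the
given data. Applied to the restriction of $f$ to small sets, it gives a local
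maximum principle (Proposition~\ref{prop:max}) which rules out discontinuities.

\subsection*{Compact spaces}
Since this maximum principle is local, it also applies on compact spaces.

\begin{bigthm}\label{thmB}
Let $(X,\omega)$ be a reduced compact K\"ahler space of pure dimension $n$. If
$\f\in\PSH(X,\omega)\cap L^\infty(X)$ satisfies $(\omega+dd^c\f)^n\le f\omega^n$
with $f\in L^p(X,\omega^n)$, $p>1$, then $\f$ is continuous on $X$.
\end{bigthm}

\begin{bigcoro}\label{corC}
K\"ahler-Einstein potentials on a compact K\"ahler space with klt singularities,
or on a klt pair, are continuous everywhere.
\end{bigcoro}

These two statements contain the remaining results of \cite{GGZ23} (Corollary~B,
Theorem~C and Corollary~D there), which concern isolated singularities and classes
in the real N\'eron-Severi group. For arbitrary K\"ahler classes on locally
irreducible spaces, they are due to Cho and Choi \cite{CC24}.

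\smallskip

Let us specify what is quoted and where the ideas come from.

$-$ Besides basic Stein theory and Bedford-Taylor theory on manifolds, the proof of
Theorem~\ref{thmA} quotes two classical results. One is Ko\l odziej's theorem on
the unit ball of $\C^n$. The other is Demailly's extension theorem for psh
functions, which is also a starting point of \cite{GGZ23}. Outside these results,
we use no capacity, iteration, subextension, resolution of singularities or global
regularization. No statement of \cite{GGZ23} is used.

$-$ Splitting the volume form along coordinate projections goes back to Lelong's
work on integration over analytic sets \cite{Lel57}. We are not aware of an earlier
occurrence of the subsolution $w$, which is the main contribution of this note.

$-$ Replacing capacity estimates by a subsolution for $\mathbf 1_Ef$, with $E$ a
sublevel set, is a known device. See \cite[\S3.1 and \S4.1]{Dan26}, where
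discussions with Lu and an idea of Fang are credited, and the subsolution lemma of
Guedj and Lu \cite[Lemma~2.1]{GL23}.

$-$ The idea of proving continuity by localizing where the jump of the solution is
largest is Ko\l odziej's \cite[\S2.4]{Kol98}. It was carried over to singular
settings in \cite{DZ10,CC24,Dan26}. We shorten it by maximizing a perturbation of
the jump. The envelope and balayage argument is that of Bedford and Taylor
\cite{BT76}, as in \cite{GGZ23}.

\section{Preliminaries}

Throughout, $X$ is a reduced complex space of pure dimension $n\ge1$ and $\beta$ is
a smooth positive definite $(1,1)$-form on $X$. Norms $\|\cdot\|_p$ on $X$ refer to
$\beta^n$. We denote by $\B$ the unit ball of $\C^n$ and set $dV:=(dd^c|y|^2)^n$ on
$\C^n$.

\subsection{Plurisubharmonic functions and Stein spaces}

Smooth, psh and strictly psh functions on $X$, as well as smooth positive forms,
are by definition local restrictions of such objects under local embeddings into
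some $\C^N$. A domain $\Omega\Subset X$ is \emph{strongly pseudoconvex} if
$\Omega=\{\rho<0\}$ for a $C^2$ strictly psh function $\rho$ defined near
$\overline\Omega$. For an open set $D\subset X$ we write
$D_\reg:=D\setminus X_\sing$; this is a dense open subset of $D$.

Local irreducibility enters only through the following result.

\begin{thm}[{\cite[Th\'eor\`eme 1.7]{Dem85}}]\label{thm:Dem}
Suppose that $X$ is locally irreducible, and let $u$ be a bounded psh function on
$X_\reg$. Then $x\mapsto\limsup_{X_\reg\ni y\to x}u(y)$ is a psh extension of $u$
to $X$.
\end{thm}

If $X$ is Stein and $K\subset X$ is compact, Cartan's Theorems A and B provide
\begin{itemize}
\item a holomorphic map $F:X\to\C^N$ which is a local embedding at each point of
$K$;
\item a holomorphic map $S:X\to\C^M$ with $K\cap\{S=0\}=K\cap X_\sing$.
\end{itemize}
Indeed, finitely many global functions achieve either property near a given point,
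and $K$ is compact. The forms $\beta$ and $dd^c|F|^2$ are bounded by constant
multiples of each other on $K$.

\subsection{The Monge-Amp\`ere operator}

For a bounded psh function $u$ on $X$, the measure $(dd^cu)^n$ is the
Bedford-Taylor measure on $X_\reg$, extended by zero \cite{Bed82}. Inequalities
between such measures are therefore checked on $X_\reg$. We use the following
standard properties of locally bounded psh functions on a complex \emph{manifold};
see \cite{BT76,BT82} and \cite[Chapter~3]{GZ17}.
\begin{enumerate}
\item[(P1)] $(dd^c(u+v))^n\ge(dd^cu)^n+(dd^cv)^n$.
\item[(P2)] If $(dd^cu)^n\ge\mu$ and $(dd^cv)^n\ge\mu$, then
$(dd^c\max(u,v))^n\ge\mu$.
\item[(P3)] If $u_j$ decreases to $u$, or increases to $u$ almost everywhere, then
$(dd^cu_j)^n\to(dd^cu)^n$ weakly.
\item[(P4)] If $\{u<v\}$ is relatively compact, then
$\int_{\{u<v\}}(dd^cv)^n\le\int_{\{u<v\}}(dd^cu)^n$.
\end{enumerate}

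We need the solution of the Dirichlet problem on the euclidean ball only.

\begin{thm}[\cite{Kol96,Kol98}]\label{thm:Kol}
Let $p>1$, $0\le g\in L^p(\B)$ and $h\in C^0(\partial\B)$. There exists
$u\in\PSH(\B)\cap C^0(\overline\B)$ with $(dd^cu)^n=g\,dV$ and
$u|_{\partial\B}=h$. If $h=0$, then $-C(n,p)\|g\|_{L^p(\B)}^{1/n}\le u\le0$.
\end{thm}

The domination principle on a singular space reduces to (P4) by the usual insertion
of a logarithmic pole along $X_\sing$.

\begin{lem}\label{lem:dom}
Let $X$ be Stein, $D\Subset X$ open, and $u,h\in\PSH(D)\cap L^\infty(D)$. Suppose
that $\liminf_{x\to\zeta}(u-h)(x)\ge0$ for all $\zeta\in\partial D$, and that
$(dd^cu)^n\le(dd^ch)^n$ on the set $\{u<h\}$. Then $h\le u$ on $D_\reg$.
\end{lem}

\begin{proof}
Take $F$ and $S$ as above for $K=\overline D$, and set
$\sigma:=|F|^2+\log|S|^2-C$, with $C$ so large that $\sigma\le-1$ on $D$. This
function is smooth and strictly psh on $D_\reg$, and tends to $-\infty$ along
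$D\cap X_\sing$. For $\e>0$, the set $G:=\{u<h+\e\sigma\}\subset\{u<h-\e\}$ is thus
relatively compact in $D_\reg$. The hypothesis, (P1) and (P4) give
\[
\int_G(dd^cu)^n+\e^n\int_G(dd^c\sigma)^n\le\int_G(dd^c(h+\e\sigma))^n
\le\int_G(dd^cu)^n<+\infty .
\]
So $G$ has zero volume. The inequality $h+\e\sigma\le u$ between psh functions then
holds almost everywhere on the manifold $D_\reg$, hence everywhere on it. Let
$\e\to0$.
\end{proof}

\subsection{Subsolutions by projection}

We come to the main construction.

\begin{prop}\label{prop:barrier}
Let $X$ be Stein, $D\Subset X$ open and $p>1$. There is a constant $C$ with the
following property. For every $0\le f\in L^p(D)$, there exists a continuous psh
function $w$ on a neighborhood of $\overline D$ such that
\[
(dd^cw)^n\ge f\beta^n\ \text{ in } D
\qquad\text{and}\qquad
-C\|f\|_p^{1/n}\le w\le0 .
\]
\end{prop}

\begin{proof}
Let $F:X\to\C^N$ be a local embedding at each point of $\overline D$, scaled so
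that $|F|<1$ on $\overline D$. Since $\beta$ and $dd^c|F|^2$ are comparable on $D$,
we may assume that $\beta=dd^c|F|^2$ there. For each subset
$I\subset\{1,\dots,N\}$ with $n$ elements, put $\pi_I:=(F_i)_{i\in I}:X\to\C^n$.
The forms $dd^c|F_i|^2$ have square zero, so expanding the $n$-th power of their
sum gives
\begin{equation}\label{eq:split}
\beta^n=\sum_I\pi_I^*dV\quad\text{on } D_\reg .
\end{equation}

Let $Z_I\subset D_\reg$ be the open set where $d\pi_I$ is invertible. The form
$\pi_I^*dV$ vanishes on $D_\reg\setminus Z_I$. Fix a Borel representative of $f$
and define
\[
g_I(y):=\Big(\sum_{x\in Z_I,\ \pi_I(x)=y}f(x)^p\Big)^{1/p}\in[0,+\infty],
\qquad y\in\B,
\]
an empty sum being zero. Clearly $g_I\circ\pi_I\ge f$ on $Z_I$. Partition $Z_I$
into countably many Borel sets, each contained in an open set that $\pi_I$ maps
biholomorphically onto its image. Changing variables on each piece and summing, we
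find that $g_I$ is Borel and that
\[
\int_\B g_I^p\,dV=\int_{Z_I}f^p\,\pi_I^*dV\le\int_Df^p\beta^n ,
\]
where the inequality comes from \eqref{eq:split}.

Theorem~\ref{thm:Kol} now provides a continuous psh function $w_I$ on $\B$ with
$(dd^cw_I)^n=g_I\,dV$ and $-C(n,p)\|f\|_p^{1/n}\le w_I\le0$. On $Z_I$ the map
$\pi_I$ is locally biholomorphic, so
\[
(dd^c(w_I\circ\pi_I))^n=(g_I\circ\pi_I)\,\pi_I^*dV\ge f\,\pi_I^*dV .
\]
The inequality between the outer terms also holds on $D_\reg\setminus Z_I$, where
the last term vanishes. The function $w:=\sum_Iw_I\circ\pi_I$ is continuous and psh
on $\{|F|<1\}$, and it satisfies the stated bounds. By (P1) and \eqref{eq:split},
$(dd^cw)^n\ge\sum_If\,\pi_I^*dV=f\beta^n$ in $D$.
\end{proof}

\subsection{A maximum principle}

For a bounded function $u$, let $u_*$ be its largest lower semi-continuous
minorant. If $u$ is upper semi-continuous, then its \emph{jump} $u-u_*\ge0$ is
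upper semi-continuous, and it vanishes identically if and only if $u$ is
continuous.

\begin{prop}\label{prop:max}
Let $V\subset X$ be open and $u,v\in\PSH(V)\cap L^\infty(V)$. Suppose that
$(dd^cu)^n\le f\beta^n$ with $f\in L^p(V)$, $p>1$. If $v-u_*$ has a strict local
maximum at $a\in V$, then
\[
(v-u_*)(a)\le\sup_V\,(v-u).
\]
\end{prop}

\begin{proof}
Shrinking $V$ only strengthens the claim. We may thus assume that $V$ is a closed
analytic subset of a ball of $\C^N$ centered at $a$ (so $V$ is Stein), that $v$
extends to a psh function on this ball, and that $v-u_*<(v-u_*)(a)$ on
$V\setminus\{a\}$. Let $D\Subset V$ be the trace of a smaller concentric ball.
Convolution in $\C^N$ gives continuous psh functions $v_j$ decreasing to $v$ near
$\overline D$.

Suppose that the claim fails. Since $v-u_*$ is upper semi-continuous and
$\partial D$ is compact, there is a number $t<(v-u_*)(a)$ such that
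\[
v-u_*<t\ \text{ on }\partial D
\qquad\text{and}\qquad
v-u<t\ \text{ on } D .
\]
By the first inequality, the compact sets $\partial D\cap\{v_j-u_*\ge t\}$ decrease
to the empty set. Hence
\begin{equation}\label{eq:bdry}
v_j-t<u_*\ \text{ on }\partial D\quad\text{for large } j .
\end{equation}
By the second, the sets $E_j:=D\cap\{v_j-u>t\}$ decrease to the empty set, so
$\|\mathbf 1_{E_j}f\|_p\to0$. Proposition~\ref{prop:barrier} gives continuous psh
functions $w_j\le0$ near $\overline D$, tending uniformly to $0$, with
$(dd^cw_j)^n\ge\mathbf 1_{E_j}f\beta^n$ in $D$.

Put $h_j:=v_j+w_j-t$. The set $D\cap\{u<h_j\}$ is contained in $E_j$, and on $E_j$
we have
\[
(dd^cu)^n\le f\beta^n\le(dd^cw_j)^n\le(dd^ch_j)^n .
\]
For large $j$, \eqref{eq:bdry} and Lemma~\ref{lem:dom} show that $D\cap\{u<h_j\}$
does not meet $D_\reg$. This set is open, because $h_j$ is continuous, so it is
empty. Thus $h_j$ is a continuous minorant of $u$ on $D$, and therefore
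$h_j(a)\le u_*(a)$. Letting $j\to\infty$ gives $v(a)-t\le u_*(a)$, contrary to the
choice of $t$.
\end{proof}

\section{Dirichlet problem on singular Stein spaces}

This section contains the proof of Theorem~\ref{thmA}, whose data we recall.

\begin{set}\label{set:Dir}
The space $X$ is Stein and locally irreducible, $\Omega=\{\rho<0\}\Subset X$ is
strongly pseudoconvex, $\phi\in C^0(\partial\Omega)$, and $\mu:=f\beta^n$ with
$0\le f\in L^p(\Omega)$, $p>1$.
\end{set}

\subsection{The envelope of subsolutions}

Let $\mathcal S$ be the set of all $v\in\PSH(\Omega)\cap L^\infty(\Omega)$ such that
$(dd^cv)^n\ge\mu$ and $\limsup_{x\to\zeta}v(x)\le\phi(\zeta)$ for every
$\zeta\in\partial\Omega$. Set
\[
U(x):=\limsup_{\Omega_\reg\ni y\to x}\ \sup_{v\in\mathcal S}v(y),\qquad x\in\Omega,
\]
where $y=x$ is allowed when $x$ is regular.

\begin{prop}\label{prop:exist}
In Setting~\ref{set:Dir}, the function $U$ is bounded and psh, and it solves
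\eqref{eq:Dir}.
\end{prop}

\begin{proof}
\emph{Step 1: Boundary values.}
Fix $\e>0$. Given $h\in C^0(\partial\Omega)$, a partition of unity yields a smooth
function $\chi$ on $X$ with $h-\e\le\chi\le h$ on $\partial\Omega$. For large $A$,
the function $\chi+A\rho$ is psh near $\overline\Omega$, and it equals $\chi$ on
$\partial\Omega$. Let $w$ be given by Proposition~\ref{prop:barrier} for
$D=\Omega$ and the density $f$. Taking $h=\phi-w$ and then $h=-\phi$, we obtain
continuous psh functions $P,Q$ near $\overline\Omega$ with
\[
\phi-\e\le w+P\le\phi\le-Q\le\phi+\e\quad\text{on }\partial\Omega .
\]
By (P1), $w+P\in\mathcal S$. For any $v\in\mathcal S$, Lemma~\ref{lem:dom} applied
to the functions $0$ and $v+Q$ gives $v\le-Q$ on $\Omega_\reg$. Consequently
\[
w+P\le U\le-Q\quad\text{on }\Omega .
\]
So $U$ is bounded and, $\e$ being arbitrary, $U(x)\to\phi(\zeta)$ as
$x\to\zeta\in\partial\Omega$.

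\smallskip

\emph{Step 2: $U$ is a subsolution.}
On the manifold $\Omega_\reg$, the function $U$ is the usual regularized upper
envelope of $\mathcal S$, so it is psh there. By Theorem~\ref{thm:Dem} it is psh on
$\Omega$. The family $\mathcal S$ is stable under finite maxima by (P2). Choquet's
lemma therefore gives a sequence in $\mathcal S$ increasing to $U$ almost
everywhere on $\Omega_\reg$, and (P3) yields $(dd^cU)^n\ge\mu$.

\smallskip

\emph{Step 3: Balayage.}
Let $B$ be a ball which is relatively compact in a chart of $\Omega_\reg$. Choose
$h_k\in C^0(\partial B)$ decreasing to $U|_{\partial B}$. By
Theorem~\ref{thm:Kol}, there is $u_k\in\PSH(B)\cap C^0(\overline B)$ with
$(dd^cu_k)^n=\mu$ and $u_k|_{\partial B}=h_k$. Lemma~\ref{lem:dom} gives
$U\le u_{k+1}\le u_k$ in $B$. The limit $u:=\lim u_k$ is thus bounded and psh, with
\[
u\ge U,\qquad (dd^cu)^n=\mu,\qquad
\limsup_{B\ni x\to\zeta}u(x)\le U(\zeta)\quad(\zeta\in\partial B).
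\]
It follows that the function equal to $u$ on $B$ and to $U$ on $\Omega\setminus B$
is psh. It belongs to $\mathcal S$, since $\mu(\partial B)=0$. Hence $u\le U$ on
$B$, so $U=u$ and $(dd^cU)^n=\mu$ on $B$. Such balls cover $\Omega_\reg$, and
neither measure charges $X_\sing$.
\end{proof}

\subsection{Continuity and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thmA}]
A solution exists by Proposition~\ref{prop:exist}. Let now $U$ be any bounded psh
solution of \eqref{eq:Dir}. Its jump $J:=U-U_*$ tends to $0$ at $\partial\Omega$.
Extended by $0$, it is upper semi-continuous on $\overline\Omega$.

Suppose that $m:=\max_{\overline\Omega}J>0$. Let $F:X\to\C^N$ be a local embedding
at each point of $\overline\Omega$, scaled so that $|F|^2\le m/2$ on
$\overline\Omega$. The function $J+|F|^2$ attains its maximum over
$\overline\Omega$ at some point $a$. This maximum is at least $m$, so $J(a)>0$ and
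$a\in\Omega$. The function
\[
v:=U+|F|^2-|F-F(a)|^2
\]
is psh on $\Omega$, as it differs from $U$ by the real part of a holomorphic
function. Since $F$ is injective near $a$, the function
\[
v-U_*=(J+|F|^2)-|F-F(a)|^2
\]
has a strict local maximum at $a$, with value at least $m$. But $v-U\le m/2$ on
$\Omega$, which contradicts Proposition~\ref{prop:max}.

Hence $J=0$, and $U$, extended by $\phi$, is continuous on $\overline\Omega$.
Finally, two solutions agree on $\Omega_\reg$ by Lemma~\ref{lem:dom}, and so on
$\overline\Omega$ by continuity.
\end{proof}

\section{Potentials on compact K\"ahler spaces}

\subsection{Arbitrary K\"ahler classes}

A K\"ahler form $\omega$ on $X$ is locally $dd^c\psi$, with $\psi$ smooth and
strictly psh. A function $\f$ belongs to $\PSH(X,\omega)$ when the functions
$\psi+\f$ are psh, and then $(\omega+dd^c\f)^n=(dd^c(\psi+\f))^n$ if $\f$ is
bounded. On a compact space there is no global function $|F|^2$ with which to
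perturb the jump, and we use a small multiple of $-\f$ instead.

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume that $\f\le0$. Suppose that $m:=\max_X(\f-\f_*)>0$, and fix
$\e\in(0,1)$ with $\e\|\f\|_\infty\le m/2$. The upper semi-continuous function
$(1-\e)\f-\f_*$ attains its maximum over $X$ at some point $a$. This maximum is at
least $m$, since $-\e\f\ge0$.

Embed a small neighborhood $V$ of $a$ in $\C^N$, with $a$ at the origin, and write
$\omega=dd^c\psi$ on $V$. If $V$ and $\delta>0$ are small enough, then
$\e\psi-\delta|z|^2$ is psh, and so
\[
u:=\psi+\f\qquad\text{and}\qquad v:=(1-\e)u+\e\psi-\delta|z|^2
\]
are bounded psh functions on $V$, with $(dd^cu)^n\le f\omega^n$. The function
\[
v-u_*=(1-\e)\f-\f_*-\delta|z|^2
\]
has a strict maximum at $a$, with value at least $m$. But
$v-u=-\e\f-\delta|z|^2\le m/2$ on $V$, which contradicts
Proposition~\ref{prop:max}.
\end{proof}

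\subsection{K\"ahler-Einstein potentials}

\begin{proof}[Proof of Corollary~\ref{corC}]
For a klt space or a klt pair, the adapted measure $\mu_X$ in \eqref{eq:KE} is of
the form $f\omega^n$ with $f\in L^p(X,\omega^n)$ for some $p>1$
\cite[\S6]{EGZ09}. Since $\f_{\rm KE}$ is bounded, $e^{-\lambda\f_{\rm KE}}f$ is
also in $L^p$, and Theorem~\ref{thmB} applies.
\end{proof}

\end{document}
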